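\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\fan}{\mathrm{fan}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\dscc}{\delta_{\mathrm{SCC}}}
\newcommand{\mk}{\mathit{mark}}
\newcommand{\rn}{\mathit{renew}}
\newcommand{\grp}{\mathfrak{G}}

\title{Optimal Complementation of Elevator Automata
for Every Acceptance Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal Complementation of Elevator Automata}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Elevator automata are B\"uchi automata in which every strongly connected
component is deterministic or inherently weak. Havlena \emph{et al.}
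complement them with $\bigO(4^n)$ states, in a framework whose output may have
any Emerson-Lei acceptance condition. We determine how many states this
freedom can save. We construct a Rabin complement with
$(1+o(1))\sqrt{3/(\pi n)}\cdot 4^{n-1}$ states and prove that this is optimal
among all acceptance conditions, up to an exponentially small relative error.
We also settle the problem for each individual condition~$\alpha$: the
worst-case size of a complement with condition $\alpha$ is
$\Theta(4^n/\min\{\fan(\alpha),\sqrt n\})$, where $\fan(\alpha)$ is a
combinatorial parameter and the constants are absolute. This gives
$\Theta(4^n)$ for parity and Streett conditions of any index, and
$\Theta(4^n/\min\{p,\sqrt n\})$ for $p$ Rabin pairs. These orders of growth are
attained by semi-deterministic automata over two letters.
\end{abstract}

\section{Introduction}

Complementation of B\"uchi automata (BAs) underlies inclusion checking,
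decision procedures for logics, and termination analysis~\cite{HHP14}. For
unrestricted BAs with $n$ states it costs roughly $(0.76n)^n$
states~\cite{Yan08,Schewe09}, so tools rely on cheaper constructions for the
automata that arise in practice. Inherently weak BAs can be complemented with
$\bigO(3^n)$ states by the breakpoint construction~\cite{MH84}, and
semi-deterministic BAs with $\bigO(4^n)$ states by the NCSB
construction~\cite{BHSST16}.

\emph{Elevator automata} generalize both classes. They were introduced by
Havlena, Leng\'al, and \v{S}mahl\'ikov\'a~\cite{HLS22}, who gave the bound
$\bigO(16^n)$. Havlena, Leng\'al, Li, \v{S}mahl\'ikov\'a, and
Turrini~\cite{HLLST23} improved it to $\bigO(4^n)$, which remains the best
published bound that we know of (cf.~\cite[Table~1]{AHLLM26}).
In~\cite{HLLST23}, a complement is a transition-based automaton with an
arbitrary Emerson-Lei condition, and compactness is a stated reason for this
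choice. The bound $\bigO(4^n)$, however, is already achieved with B\"uchi
acceptance. This raises the question whether richer conditions help in the
worst case, and which ones do.

In this paper, we answer both parts of the question. We first arrange an
NCSB-style construction so that the number of safe runs in each component never
changes. The macrostates then fall into disconnected \emph{layers}. All layers
can share one set of states, provided that the acceptance condition can force a
run to settle in one of them. This improves $\bigO(4^n)$ to
$(1+o(1))\sqrt{3/(\pi n)}\cdot4^{n-1}$. We prove a lower bound that holds for
all acceptance conditions and matches our construction up to an additive
$\bigO(3^n)$ (Theorem~\ref{thm:sharp}).

The lower bound is the main technical step. Under an arbitrary condition,
combining an accepting loop with another loop may destroy acceptance, so the
usual cut-and-paste arguments do not apply. We work inside a single accepting
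loop instead, and count the ways in which permutations rearrange the components
of its product with the input automaton. A refinement of this count shows that
the ability to separate layers is the only feature of a condition that saves
more than a constant factor. We obtain tight bounds for every acceptance
condition (Theorem~\ref{thm:all}).

\section{Preliminaries}

\paragraph{Emerson-Lei Automata.}
An \emph{acceptance condition} $\alpha$ over a finite set $\Gamma$ of colours
is a positive Boolean combination of atoms $\Inf(c)$ and $\Fin(c)$. A set
$X\subseteq\Gamma$ satisfies $\Inf(c)$ iff $c\in X$, and $\Fin(c)$ iff
$c\notin X$. Every family of subsets of $\Gamma$ can be defined in this way, so
Muller conditions are included. A \emph{transition-based Emerson-Lei automaton}
(TELA) over a finite alphabet $\Sigma$ has a finite set $Q$ of states, a set of
initial states, a set of transitions in $Q\times\Sigma\times2^\Gamma\times Q$,
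and a condition~$\alpha$. An infinite run is accepting iff the set of colours
that it sees infinitely often satisfies~$\alpha$.

As in~\cite{HOA15}, two transitions may differ only in their colours. A TELA
without such parallel transitions is \emph{simple}; this is the model
of~\cite{HLLST23}. Our lower bounds hold for all TELAs, and the Rabin automata
that we construct are simple. The \emph{Rabin} condition with $p$ pairs is
$\bigvee_{i=1}^p(\Fin(\mathit{bad}_i)\wedge\Inf(\mathit{good}_i))$, and a
\emph{Streett} condition is the negation of a Rabin condition.

\paragraph{Elevator Automata.}
We write a BA as $\A=(Q,\delta,I,F)$, where
$\delta\subseteq Q\times\Sigma\times Q$ and a run is accepting iff it takes
transitions from $F\subseteq\delta$ infinitely often. The set of states reached
from $H\subseteq Q$ over a finite word $u$ is $\delta(H,u)$. A
\emph{complement} of $\A$ is a TELA with the language
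$\Sigma^\omega\setminus\lang(\A)$.

Let $\dscc$ consist of the transitions that stay within a strongly connected
component (SCC). We may assume $F\subseteq\dscc$. An SCC is \emph{accepting} if
it contains a transition from~$F$, \emph{deterministic} if
$|\dscc(q,a)|\le1$ for all its states $q$ and all letters~$a$, and
\emph{inherently weak} if either all or none of its cycles meet~$F$. A BA is an
\emph{elevator automaton} if each SCC is deterministic or inherently weak. It
is \emph{semi-deterministic} if the part reachable from $F$ is deterministic.
Semi-deterministic BAs are elevator automata.

\paragraph{Counting.}
Our bounds are expressed by the functions
\[
 g(h)=\max_{0\le s\le h}\binom hs2^{h-s}
 \qquad\text{and}\qquad
 G(m)=\sum_{h=0}^m\binom mh\,g(h).
\]
Note that $g(h)\ge2g(h-1)$. The following estimates are proved in the appendix,
as are Lemmas~\ref{lem:macro} and~\ref{lem:binary} below.

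\begin{lemma}\label{lem:est}
\begin{enumerate}
\item[(a)] $\binom hs2^{h-s}=\Theta(3^h/\sqrt h)$ as $h\to\infty$, uniformly
  for $|s-h/3|\le\sqrt h$.
\item[(b)] $G(m)=(1+o(1))\sqrt{3/(\pi m)}\cdot4^m$.
\item[(c)] $\sum_{s\equiv r \pmod p}\binom hs2^{h-s}\le3^h/p+2g(h)$ for all
  $p\ge1$ and all $r$.
\end{enumerate}
\end{lemma}

\section{A Layered Complementation Algorithm}\label{sec:alg}

Fix an elevator automaton $\A=(Q,\delta,I,F)$ with $n$ states. List its SCCs as
$K_1,\dots,K_r$ so that no transition leads from $K_j$ to $K_i$ with $i<j$. For
nonempty $H\subseteq Q$, let $\tp(H)$ be the first SCC that meets $H$, and let
$H^\circ$ be the set of states of $H$ that lie in accepting SCCs other than
$\tp(H)$.

\subsection{Macrostates with a Constant Number of Safe Runs}

As in~\cite{BHSST16,HLLST23}, we keep the set $H$ of reached states, a set $S$
of safe runs, and a breakpoint~$B$. We guess $S$ only once, taking one run from
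each class of eventually coinciding runs in the deterministic SCCs. After that,
safe runs neither appear, die, nor merge. No new runs can enter $\tp(H)$, so
this SCC needs no bookkeeping. The breakpoint inspects the other accepting SCCs
one at a time.

Formally, a \emph{macrostate} is a triple $(H,S,B)$ where
\begin{itemize}
\item $\emptyset\ne H\subseteq Q$, and $S\subseteq H^\circ$ contains only
  states of deterministic SCCs;
\item for $C=H^\circ\setminus S$, either $B$ is a nonempty subset of
  $C\cap K_j$ for some $j$, or $B=C=\emptyset$.
\end{itemize}
There is a transition $(H,S,B)\xrightarrow{a}(H',S',B')$ between macrostates
iff the following hold, where $C'=(H')^\circ\setminus S'$.
\begin{itemize}
\item[(T1)] $H'=\delta(H,a)$ and $\tp(H')=\tp(H)$.
\item[(T2)] No accepting $a$-transition starts in $S\cup(H\cap\tp(H))$.
\item[(T3)] $S'=\dscc(S,a)$ and $|S'|=|S|$.
\item[(T4)] If $\dscc(B,a)\setminus S'$ is nonempty, then it equals $B'$.
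  Otherwise, the transition is a \emph{reset}. In that case, let
  $B\subseteq K_j$, with $j=r$ if $B=\emptyset$. Then $B'$ is the first nonempty
  set $C'\cap K_i$ for $i=j+1,\dots,r,1,\dots,j$, or $\emptyset$ if there is
  none.
\end{itemize}

\begin{lemma}\label{lem:macro}
Let $w=w_0w_1\dots$ be such that all sets $H_i=\delta(I,w_0\dots w_{i-1})$ are
nonempty. Then $w\notin\lang(\A)$ iff, for some $i\ge1$, some macrostate with
first component $H_i$ has a path over $w_iw_{i+1}\dots$ with infinitely many
resets.
\end{lemma}

The \emph{signature} of a macrostate is the vector $(|S\cap K_j|)_{j=1}^r$. By
determinism, no entry increases along a transition. By (T3), transitions
therefore preserve signatures.

\subsection{Sharing States Between Layers}

A \emph{layering} is a partition of the macrostates into possibly empty sets
$L_1,\dots,L_p$ with no transitions between different sets. The \emph{width}
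$\wid(H)$ is the largest number of macrostates with first component $H$ in a
single layer. In particular, $\wid(\emptyset)=0$.

We want to use only $\wid(H)$ states for each $H$ and to record the layer in
the colours. Layer $i$ will emit a set $R_i$ on resets and a set $P_i$ on its
other transitions. The next definition says what these sets must satisfy.

\begin{definition}\label{def:fan}
A \emph{fan} of size $p$ for a condition $\alpha$ is a sequence of pairs
$P_i\subseteq R_i\subseteq\Gamma$, $1\le i\le p$, such that for all
$J'\subseteq J\subseteq\{1,\dots,p\}$ with $J\neq\emptyset$,
\[
 \bigcup_{i\in J}P_i\cup\bigcup_{i\in J'}R_i\ \text{ satisfies }\alpha
 \quad\Longleftrightarrow\quad |J|=|J'|=1 .
\]
We write $\fan(\alpha)$ for the largest size of a fan for $\alpha$.
\end{definition}

The $2p$ sets of a fan are pairwise distinct, so $\fan(\alpha)$ is finite. The
Rabin condition with $p$ pairs has the fan
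\begin{equation}\label{eq:rabin}
 P_i=\{\mathit{bad}_j\mid j\ne i\},\qquad R_i=P_i\cup\{\mathit{good}_i\}.
\end{equation}

\begin{lemma}\label{lem:overlay}
If a layering has $p\ge1$ layers and $\fan(\alpha)\ge p$, then $\A$ has a
complement with condition $\alpha$ and $2^n+\sum_{H\subseteq Q}\wid(H)$ states.
If $\alpha$ is the Rabin condition with $p$ pairs, the complement can be made
simple.
\end{lemma}

\begin{proof}
Take a fan of size $p$. In each layer, number the macrostates with first
component $H$ by $1,2,\dots$, and call $(H,k)$ the \emph{image} of the $k$-th
one. The complement has the \emph{waiting} states $H\subseteq Q$, of which $I$
is initial, and the states $(H,k)$ for $1\le k\le\wid(H)$. Its transitions are:
\begin{itemize}
\item $H\xrightarrow{a}\delta(H,a)$, coloured $R_1$ if $H=\emptyset$ and $P_1$
  otherwise;
\item $H\xrightarrow{a}(\delta(H,a),k)$ for all $k$, without colours;
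\item for each transition in a layer $L_i$, a transition over the same letter
  between the images, coloured $R_i$ for a reset and $P_i$ otherwise.
\end{itemize}
A run that stays in the waiting states is accepting iff it
reaches~$\emptyset$. For any other run, let $J$ index the layers that it uses
infinitely often, and $J'$ those whose resets it uses infinitely often. The run
is accepting iff $|J|=|J'|=1$. Taking images is injective on each layer, so
this means that a suffix of the run is the image of a path of macrostates with
infinitely many resets. Correctness now follows from Lemma~\ref{lem:macro}.

For Rabin acceptance, use the fan~\eqref{eq:rabin} and merge parallel
transitions. Give the merged transition $\mathit{bad}_i$ if all of them have
it, and $\mathit{good}_i$ if one of them has it. A transition between images
then lacks $\mathit{bad}_i$ iff it comes from $L_i$, and has $\mathit{good}_i$
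iff it comes from a reset of~$L_i$. So accepting runs have the same description
as before. \qed
\end{proof}

\begin{example}
Suppose $H^\circ$ consists of six states of one deterministic SCC. For
$|S|=0,\dots,6$, there are $63$, $186$, $225$, $140$, $45$, $6$, and $1$
macrostates with first component~$H$. With one layer per signature, these $666$
macrostates share $225$ states. \qed
\end{example}

\section{Complementation with Unrestricted Acceptance}\label{sec:sharp}

We now show that one layer per signature is optimal up to an exponentially
small relative error.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$.
\begin{enumerate}
\item Every elevator automaton with $n$ states has a complement with at most
  $G(n-1)+3\cdot2^{n-1}$ states. It can be chosen to be a simple Rabin
  automaton, or a TELA whose condition has $2n+1$ atoms.
\item There is a semi-deterministic BA with $n$ states over four letters such
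  that each of its complements, with any acceptance condition, has at least
  $G(n-1)-2\cdot3^{n-1}$ states.
\end{enumerate}
Both bounds are $(1+o(1))\sqrt{3/(\pi n)}\cdot4^{n-1}$.
\end{theorem}

The last sentence follows from Lemma~\ref{lem:est}(b). We prove the two parts
in turn.

\subsection{Upper Bound}

\begin{proof}[of Theorem~\ref{thm:sharp}, part 1]
Use one layer per signature. There are at most $\prod_j(|K_j|+1)\le2^n$
signatures. Lemma~\ref{lem:overlay} applies to a Rabin condition with that many
pairs. It also applies to
$\Inf(c)\wedge\bigwedge_{j=1}^n(\Fin(c_j)\vee\Fin(c'_j))$, which has a fan of
size $2^n$: let the $P_i$ be the sets that consist of exactly one of $c_j,c'_j$
for each~$j$, and let $R_i=P_i\cup\{c\}$.

It remains to bound the widths. A signature fixes $|S|$, so
\begin{equation}\label{eq:width}
 \wid(H)\le g(|H\setminus\tp(H)|)\qquad\text{for }H\neq\emptyset .
\end{equation}
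Fix $q_1\in K_1$. For $H\subseteq Q\setminus\{q_1\}$, put $h=|H|$ and
$H^+=H\cup\{q_1\}$. We claim that
\begin{equation}\label{eq:pair}
 \wid(H)+\wid(H^+)\le g(h)+1 .
\end{equation}
If $H$ meets at most one SCC, then $\wid(H)\le1$ and $\wid(H^+)\le g(h)$
by~\eqref{eq:width}.

Otherwise, $\wid(H)\le g(h-1)\le g(h)/2$, and we show $\wid(H^+)\le g(h)/2$.
Split $H$ into $H\cap\tp(H)$ and the rest, of sizes $h_1,h_2\ge1$. In a
macrostate $(H^+,S,B)$, we have $S\subseteq H$, and $B$ lies within one of the
two parts. The signature fixes the numbers $s_1,s_2$ of states of $S$ in the
parts. Put $e_i=h_i-s_i$. If $e_1=0$, there are at most
$\binom{h_2}{s_2}2^{e_2}\le g(h_2)\le g(h)/2$ such macrostates, and the case
$e_2=0$ is symmetric. If $e_1,e_2\ge1$, then each $S$ admits at most
$2^{e_1}+2^{e_2}-2\le2^{e_1+e_2-1}$ sets~$B$. The number of macrostates is then
at most
\[
 \binom{h_1}{s_1}\binom{h_2}{s_2}2^{e_1+e_2-1}
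 \le\frac12\binom h{s_1+s_2}2^{h-s_1-s_2}\le\frac{g(h)}2 .
\]
This proves~\eqref{eq:pair}. Summing over $H$ bounds the total width by
$G(n-1)+2^{n-1}$, and the waiting states add $2^n$. \qed
\end{proof}

\subsection{Lower Bound}\label{sec:lower}

\paragraph{The Witness.}
Let $m\ge2$ and $D=\{1,\dots,m\}$. The BA $\E_m$ has the states
$D\cup\{\iota\}$. The state $\iota$ is initial and has a self-loop on every
letter. The other transitions are as follows:
\begin{itemize}
\item $\mathtt r$ rotates $D$ cyclically, and $\mathtt s$ swaps $1$ and $2$ and
  fixes the rest of $D$;
\item $\mathtt a$ fixes all of $D$, and its loop at $1$ is the only accepting
  transition;
\item $\mathtt d$ fixes $2,\dots,m$, has no transition from $1$, and leads from
  $\iota$ to $1$.
\end{itemize}
This BA is semi-deterministic. A word without $\mathtt d$ is \emph{plain}, and
so is a path labelled by such a word. Plain words induce permutations of $D$,
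and words over $\{\mathtt r,\mathtt s\}$ induce all of them. Conjugating
$\mathtt a$ and $\mathtt d$ by such words gives, for each $q\in D$, words
$\mk(q)$ and $\rn(q)$ that act like $\mathtt a$ and $\mathtt d$ with $q$ in
place of~$1$.

Fix a complement $\C$ of $\E_m$ with $N$ states and condition $\alpha$. For a
state $x$ of $\C$, let $H_x$ be the set of all $q\in D$ such that some finite
word leads from initial states to $x$ in $\C$ and to $q$ in~$\E_m$. Let $N_h$
be the number of states $x$ with $|H_x|=h$.

The \emph{product} has the vertices $(x,q)$ with $q\in D$. Its edges are the
pairs of transitions of $\C$ and $\E_m$ over the same letter. An edge is
\emph{accepting} if its $\E_m$-transition is. The \emph{support} of a walk is
the set of its $\C$-transitions. No word is accepted by both automata, so:
\begin{quote}
$(\star)$ If $q\in H_x$ and a closed walk at $(x,q)$ has an accepting edge,
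then the set of colours of its support violates $\alpha$.
\end{quote}

\paragraph{A Rejected Word.}
Fix disjoint sets $S,C\subseteq D$ with $|S|=s$ and $|C|=c\ge2$, and put
$h=s+c$. Choose $y\in\{\mathtt r,\mathtt s\}^*$ that induces the identity and
whose prefixes induce all permutations of~$D$. Define
\[
 z=y\prod_{q\in D\setminus S}\mk(q),\qquad
 u=\prod_{q\in S\cup C}\rn(q),\qquad
 v=\prod_{q\in C}\bigl(z^N\rn(q)\bigr).
\]
On $uv^\omega$, the set of reached states is $\{\iota\}\cup S\cup C$ after $u$
and after each later factor $z$ or $\rn(q)$. A run that is in $q\in C$ at such a
point dies at the next $\rn(q)$. A run that is in $S$, or stays in $\iota$, sees
no further accepting transition. So $\E_m$ rejects $uv^\omega$. In contrast,
the remaining suffix is accepted from every state of $D\setminus(S\cup C)$.

Take an accepting run of $\C$ on $uv^\omega$, and let $T$ be the set of
transitions that it uses infinitely often. Between two suitable boundaries of
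copies of $v$, the run traverses a loop $\Lambda$ whose set of transitions is
exactly~$T$. We replace the run by the one that repeats $\Lambda$ forever from
there, which is also accepting. Let $\lambda_x(q)$ denote the SCC of $(x,q)$ in
the product restricted to the $\C$-transitions in~$T$.

\paragraph{Anchors.}
In each block $z^N$ of $\Lambda^\omega$, some state $x$ occurs at two of the
$N+1$ boundaries of the copies of~$z$. Fix such a pair in each block. We call
the first occurrence an \emph{anchor} and denote it by $x$; the segment up to
the second occurrence is its \emph{anchor loop}. This loop is labelled by a
positive power of $z$, so it begins with~$y$. For an anchor $x$, we define the
following.
\begin{itemize}
\item For a permutation $\pi$ of $D$, the state $x^\pi$ is the one reached on
  the anchor loop after the shortest prefix of $y$ that induces~$\pi$. The set
  of all $x^\pi$ is $Y(x)$.
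\item The group $\grp_x$ consists of the permutations induced by plain loops at
  $x$ within~$T$. The anchor is \emph{transitive} if for all $p,q\in S$, some
  element of $\grp_x$ maps $p$ to~$q$.
\item The function $\mu_x$ is the restriction of $\lambda_x$ to $C$. Its
  \emph{orbit} $[\mu_x]$ is the set of all $\mu_x\circ\sigma$, where $\sigma$ is
  a permutation of~$C$.
\end{itemize}
The next lemma shows that large orbits force many states.

\begin{lemma}\label{lem:anchor}
Let $x,x'$ be anchors, $\pi$ a permutation of $D$, and $q\in D$.
\begin{enumerate}
\item[(a)] $H_{x^\pi}=\pi(S\cup C)$ and $\lambda_{x^\pi}(\pi(q))=\lambda_x(q)$.
\item[(b)] $\lambda_x(q)$ contains an accepting edge iff $q\notin S$.
\item[(c)] If $[\mu_x]\ne[\mu_{x'}]$, then $Y(x)\cap Y(x')=\emptyset$.
\item[(d)] $|Y(x)|\ge\binom mh\binom hs\,|[\mu_x]|$. If $x$ is not transitive,
  this bound can be multiplied by~$s$.
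\end{enumerate}
\end{lemma}

\begin{proof}
(a) The prefix of $uv^\omega$ read up to $x^\pi$ leads $\E_m$ to all of
$\pi(S\cup C)$. The remaining suffix is accepted by $\C$ from $x^\pi$, and by
$\E_m$ from every other state of~$D$. So no other state lies in $H_{x^\pi}$. The
anchor loop induces the identity, so it lifts to a closed walk at $(x,q)$, and
this walk visits $(x^\pi,\pi(q))$.

(b) For $q\notin S$, the walk just mentioned has an accepting edge. For
$q\in S$, the rotation of $\Lambda$ that starts at the anchor lifts to a closed
walk at $(x,q)$ with support~$T$. If $\lambda_x(q)$ had an accepting edge, we
could extend this walk through that edge without changing the support. This
contradicts~$(\star)$.

(c) By (a) and (b), a state $t=x^\pi$ determines $\pi(C)$: it is the set of
$q\in H_t$ such that $\lambda_t(q)$ has an accepting edge. The multiset of
values of $\lambda_t$ on this set equals that of $\mu_x$, and so
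determines~$[\mu_x]$.

(d) Suppose $x^\pi=x^\tau$. Follow the anchor loop up to $x^\pi$, and then
follow its remainder from $x^\tau$. This plain loop induces $\tau^{-1}\pi$,
which therefore lies in $\grp_x$. Hence $|Y(x)|\ge m!/|\grp_x|$.

Every element of $\grp_x$ preserves $H_x=S\cup C$, by the definition of $H_x$.
It has finite order, so it also preserves $\lambda_x$, and hence $S$ and $C$
by~(b). Thus
\[
 |\grp_x|\le(m-h)!\cdot s!\cdot c!/|[\mu_x]| .
\]
If $x$ is not transitive, then $\grp_x$ preserves a subset of $S$ of some size
$0<j<s$, and $s!$ can be replaced by $j!\,(s-j)!\le(s-1)!$. \qed
\end{proof}

We next show that the orbits are large in total. Intuitively, $\C$ need not
store a breakpoint, but a substitute for one can be recovered from the product.
We follow the runs that start in $C$ and allow them arbitrary detours
within~$T$. Even then they must die out, and they can only die one at a time.

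\begin{lemma}\label{lem:orbits}
The distinct orbits $[\mu_x]$ of the anchors have total size at least $2^c-2$.
\end{lemma}

\begin{proof}
Let $x_0,x_1,\dots$ be the anchors in the order of the run. Between $x_i$ and
$x_{i+1}$, the run reads at least one copy of $z$ and exactly one word
$\rn(d_i)$, where $d_i\in C$. For $q\in C\setminus\{d_i\}$, this segment lifts
to a walk from $(x_i,q)$ to $(x_{i+1},q)$ with an accepting edge.

We work in the product restricted to $T$ and define sets $\Omega_i$ of SCCs and
sets $Z_i=\mu_{x_i}^{-1}(\Omega_i)\subseteq C$. Let $\Omega_0$ contain all
SCCs, so that $Z_0=C$. Let $\Omega_{i+1}$ consist of the SCCs reachable, in zero
or more steps, from $\{x_{i+1}\}\times(Z_i\setminus\{d_i\})$. Each $\Omega_i$ is
closed under reachability, so the walks above give
$\Omega_{i+1}\subseteq\Omega_i$. Also, $Z_{i+1}\supseteq Z_i\setminus\{d_i\}$.

Some $Z_i$ is empty. Otherwise, K\"onig's lemma gives states
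$q_i\in Z_i\setminus\{d_i\}$ such that $(x_{i+1},q_i)$ reaches
$(x_{i+1},q_{i+1})$ for every~$i$. Alternate these detours with the walks from
$(x_i,q_i)$ to $(x_{i+1},q_i)$. The resulting infinite walk has infinitely many
accepting edges. It uses only transitions from $T$, and each of them infinitely
often. As $q_0\in H_{x_0}$, some word is accepted by both automata, a
contradiction.

Since $|Z_{i+1}|\ge|Z_i|-1$, for each $j\in\{1,\dots,c-1\}$ there is an index
$i(j)$ with $|Z_{i(j)}|=j$. Group these numbers $j$ by the orbit of
$\mu_{x_{i(j)}}$. Consider a group $J$ with orbit~$O$. For $\mu\in O$ and
$j\in J$, the set $\mu^{-1}(\Omega_{i(j)})$ has size $j$, and for fixed $\mu$
these sets are nested. So
\[
 \mu\longmapsto\bigl(\mu^{-1}(\Omega_{i(j)})\bigr)_{j\in J}
\]
maps $O$ to the chains of subsets of $C$ whose set of sizes is~$J$. The map is
onto, because the permutations of $C$ preserve $O$ and act transitively on these
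chains.

For each $j\in J$, there are at least $2^{|J|-1}\binom cj$ such chains. Indeed,
choose the set of size $j$ first. Each further set lies strictly between two
sets that are already chosen, counting $\emptyset$ and $C$, and so has at least
two possible values. Therefore
\[
 |O|\ge2^{|J|-1}\max_{j\in J}\binom cj\ge\sum_{j\in J}\binom cj .
\]
Summing over the groups gives $\sum_{j=1}^{c-1}\binom cj=2^c-2$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sharp}, part 2]
Take $\E_m$ with $m=n-1$, and choose one anchor for each orbit.
Lemmas~\ref{lem:anchor} and~\ref{lem:orbits} give
\begin{equation}\label{eq:Nh}
 N_h\ \ge\ a(h,s):=\binom mh\binom hs\bigl(2^{h-s}-2\bigr)
\end{equation}
for $s\le h-2$. For $s\in\{h-1,h\}$, this holds trivially. Choosing $s$ that
attains $g(h)$ yields $N_h\ge\binom mh(g(h)-2^{h+1})$. Summing over $h$ gives
$N\ge G(m)-2\cdot3^m$. \qed
\end{proof}

\section{Complementation with a Prescribed Acceptance Condition}
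\label{sec:all}

The bound~\eqref{eq:Nh} uses one value of $s$ for each $h$, because different
values may share states. We now show that substantial sharing produces a large
fan. Together with the following encoding, this determines the worst-case size
for every condition, already over two letters.

\begin{lemma}\label{lem:binary}
There is a semi-deterministic BA with $m+10$ states over two letters such that
each of its complements yields a complement of $\E_m$ with the same states and
the same acceptance condition.
\end{lemma}

\begin{theorem}\label{thm:all}
Let $\fan(\alpha)\ge1$. In the worst case, the smallest complement with
condition $\alpha$ of an elevator automaton with $n$ states has
\[
 \Theta\!\left(\frac{4^n}{\min\{\fan(\alpha),\sqrt n\}}\right)
\]
states, where the constants do not depend on $\alpha$. The lower bound is
attained by one family of semi-deterministic BAs over two letters. If
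$\fan(\alpha)=0$, these BAs have no complement with condition~$\alpha$.
\end{theorem}

\begin{proof}
For the upper bound, let $p=\fan(\alpha)$ and form layers according to $|S|$
modulo~$p$. By Lemma~\ref{lem:est}(c), $\wid(H)\le3^{|H|}/p+2g(|H|)$.
Lemma~\ref{lem:overlay} gives at most
$2^n+4^n/p+2G(n)=\bigO(4^n/p+4^n/\sqrt n)$ states.

For the remaining claims, by Lemma~\ref{lem:binary} it suffices to consider a
complement $\C$ of $\E_m$ as in Sec.~\ref{sec:lower}. The colours of $T$ satisfy
$\alpha$, while those of an anchor loop violate it by~$(\star)$. These two sets
form a fan, so $\fan(\alpha)\ge1$. Theorem~\ref{thm:sharp} gives
$N=\Omega(4^m/\sqrt m)$. It remains to show $N=\Omega(4^m/\fan(\alpha))$. Since
$\sum_{h\ge m/2}\binom mh3^h\ge4^m/2$, it is enough to prove
\begin{equation}\label{eq:goal}
 N_h=\Omega\!\left(\binom mh\frac{3^h}{\fan(\alpha)}\right)
 \qquad\text{for large $m$ and }m/2\le h\le m .
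\end{equation}

Fix $h$, and let $W$ be the set of integers $s$ with $|s-h/3|\le\sqrt h$. For
$s\in W$, we have $s>h/4$ and $h-s\ge2$, and
$a(h,s)=\Omega(\binom mh3^h/\sqrt h)$ by Lemma~\ref{lem:est}(a). Carry out the
construction of Sec.~\ref{sec:lower} for each $s\in W$, and write $T_s$ for its
set~$T$. Choose one anchor for each orbit. Let $Y_s$ be the union of the sets
$Y(x)$ over the chosen anchors that are transitive.

Suppose that, for some $s$, the orbits of the chosen non-transitive anchors have
total size at least $(2^{h-s}-2)/2$. Then Lemma~\ref{lem:anchor} gives
$N_h\ge s\cdot a(h,s)/2$, which implies~\eqref{eq:goal}. Otherwise,
Lemmas~\ref{lem:anchor} and~\ref{lem:orbits} give $|Y_s|\ge a(h,s)/2$ for all
$s\in W$, so $\sum_{s\in W}|Y_s|=\Omega(\binom mh3^h)$. In this case
\eqref{eq:goal} follows once we show that \emph{each state $t$ lies in at most
$4\fan(\alpha)$ of the sets~$Y_s$}.

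Consider an $s$ with $t\in Y_s$, say $t=x^\pi$. Put $S_s=\pi(S)\subseteq H_t$,
where $S$ is the set used for~$s$. Let $U_s\subseteq T_s$ consist of the
transitions on plain loops at $t$ within~$T_s$. The product has the following
walks.
\begin{enumerate}
\item[(i)] For $p\in S_s$, a closed walk at $(t,p)$ with support $T_s$. To get
  it, rotate $\Lambda$ to start at $x^\pi$.
\item[(ii)] For $q\in D$, a closed walk at $(t,q)$ with support $U_s$, which has
  an accepting edge if $q\notin S_s$. Start with the rotated anchor loop, append
  plain loops covering $U_s$, and take a power that induces the identity.
\item[(iii)] For $p,q\in S_s$, a walk from $(t,p)$ to $(t,q)$ with support
  contained in~$U_s$. Go to $x$ along the anchor loop, use the transitivity of
  $x$, and return along the anchor loop.
\end{enumerate}
Each $S_s$ contains more than a quarter of $H_t$. So some $p\in H_t$ lies in at
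least a quarter of these sets. Let $J_0$ be the set of $s$ with $t\in Y_s$ and
$p\in S_s$. Let $P_s$ and $R_s$ be the sets of colours of $U_s$ and $T_s$. We
show that the pairs $(P_s,R_s)$, $s\in J_0$, form a fan, which finishes the
proof.

Take $J'\subseteq J\subseteq J_0$ with $J\ne\emptyset$, and put
$U=\bigcup_{s\in J}U_s\cup\bigcup_{s\in J'}T_s$.
\begin{itemize}
\item If $J=J'=\{s\}$, then $U=T_s$, whose colours satisfy $\alpha$.
\item If $J=\{s\}$ and $J'=\emptyset$, apply (ii) to a state of
  $H_t\setminus S_s$. By $(\star)$, the colours of $U$ violate~$\alpha$.
\item If $|J|\ge2$, concatenate walks from (i) and (ii) to obtain a closed walk
  at $(t,p)$ with support~$U$. Choose $s>s'$ in $J$ and
  $q\in S_s\setminus S_{s'}$. Extend the walk by going to $(t,q)$ using (iii)
  for $s$, traversing the walk from (ii) for $s'$, and returning using (iii)
  for~$s$. The support is still $U$, and the walk now has an accepting edge. By
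  $(\star)$, the colours of $U$ violate~$\alpha$. \qed
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:types}
The worst-case number of states needed to complement an elevator automaton with
$n$ states is
\begin{enumerate}
\item $\Theta(4^n)$ with generalized B\"uchi, parity, or Streett acceptance,
  even if the number of colours is unrestricted;
\item $\Theta(4^n/\min\{p,\sqrt n\})$ with $p\ge1$ Rabin pairs;
\item $\Theta(4^n/\min\{2^k/\sqrt k,\sqrt n\})$ with $k\ge1$ colours and a free
  choice of the condition.
\end{enumerate}
\end{corollary}

\begin{proof}
In a fan, $R_i$ and $R_j$ satisfy $\alpha$, but $R_i\cup R_j$ does not for
$i\neq j$. The satisfying sets of the conditions in item~1 are closed under
union, so $\fan(\alpha)\le1$. Each of these types can express B\"uchi
acceptance, which has a fan of size one. The satisfying sets of a single Rabin
pair are also closed under union. Together with~\eqref{eq:rabin}, this gives
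$\fan(\alpha)=p$ for $p$ pairs.

The sets $R_i$ form an antichain, so with $k$ colours,
$\fan(\alpha)\le\binom k{\lfloor k/2\rfloor}$ by Sperner's theorem. Conversely,
let the $P_i$ be all $\lfloor(k-1)/2\rfloor$-element subsets of the first $k-1$
colours, let $R_i$ add the last colour to $P_i$, and let $\alpha$ be satisfied
exactly by the sets~$R_i$. This is a fan of size $\Theta(2^k/\sqrt k)$. \qed
\end{proof}

\section{Related Work}

The closest work is~\cite{HLLST23}, whose $\bigO(4^n)$ bound we improve in the
same output model. Our macrostates are built from known ingredients. The
breakpoint is due to Miyano and Hayashi~\cite{MH84}, and safe sets to Blahoudek
\emph{et al.}~\cite{BHSST16}. The use of $\dscc$, the round-robin inspection of
components, and the cheaper treatment of initial deterministic components come
from~\cite{HLLST23}; the last of these is extended in~\cite{Kofola26}. A waiting
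part followed by a part with an invariant parameter, and a cyclic breakpoint,
appear in rank-based complementation~\cite{FKV06,Schewe09}. What we add to the
construction is the invariant signature and the sharing of states between its
values.

On elevator automata, the algorithms of~\cite{HLLST23,Kofola26} produce
conjunctions of $\Inf$ and $\Fin$ atoms. The satisfying sets of such conditions
are closed under union, so by Theorem~\ref{thm:all} no construction with these
conditions has $o(4^n)$ states. Alexaj \emph{et al.}~\cite{AHLLM26} generalize
the acceptance condition of the \emph{input} elevator automaton, whereas we vary
that of the output. Emerson-Lei automata can be exponentially smaller than
BAs~\cite{SV89}. For the worst case of our problem, the gain is $\Theta(\sqrt n)$.

Choosing a witness with a rich alphabet and then encoding the letters follows
Yan's full automata technique~\cite{Yan08}. L\"oding~\cite{Loding99} used the
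closure of Streett conditions under union to prove lower bounds. Boker,
Kupferman, and Rosenberg~\cite{BKR10} showed that the cost of the breakpoint is
unavoidable in alternation removal. Lemma~\ref{lem:orbits} has a similar purpose,
but makes no assumption on the acceptance condition. Theorem~\ref{thm:all} is
similar in spirit to the characterization of memory in Muller games by a
parameter of the winning condition~\cite{DJW97}.

\section{Conclusion and Future Work}

Complementing an elevator automaton with $n$ states takes
$G(n-1)\pm\bigO(3^n)$ states in the worst case when the acceptance condition is
unrestricted. For a prescribed condition, the size of its largest fan determines
the cost up to an absolute constant factor. In particular,
$\lceil\sqrt n\rceil$ Rabin pairs or $\bigO(\log n)$ colours suffice for the
optimal order $4^n/\sqrt n$.

We have not closed the additive gap in Theorem~\ref{thm:sharp}, and we have not
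optimized the constants in Theorem~\ref{thm:all}. Our construction relies on
colours on transitions, so it would be interesting to know what state-based
Rabin or Muller acceptance can achieve. Sharing states need not reduce the number
of transitions, and its value in an implementation remains to be tested.

\appendix

\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:est}}

The numbers $b_s=\binom hs2^{h-s}/3^h$ form the binomial distribution with
parameters $h$ and $1/3$. It is unimodal, with a mode within distance one of
$h/3$. By the local de Moivre--Laplace theorem,
\[
 b_s=(1+o(1))\,\frac{3}{2\sqrt{\pi h}}\,
 \exp\!\left(-\frac{9(s-h/3)^2}{4h}\right)
\]
uniformly for $|s-h/3|\le\sqrt h$. This proves (a), and it shows that
$g(h)/3^h\sim3/(2\sqrt{\pi h})$.

For (b), $G(m)/4^m$ is the expectation of $g(X)/3^X\le1$, where $X$ is binomial
with parameters $m$ and $3/4$. By Chebyshev's inequality, $|X-3m/4|>m^{4/5}$ has
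probability $\bigO(m^{-3/5})=o(m^{-1/2})$. Hence
$G(m)/4^m\sim3/(2\sqrt{3\pi m/4})=\sqrt{3/(\pi m)}$.

For (c), remove from the residue class the term nearest to the mode on each
side. These terms contribute at most $2g(h)$. Every other term is at most the
average of the $p$ consecutive terms that start with it and go towards the mode.
These blocks are disjoint, so the other terms contribute at most $3^h/p$. \qed

\subsection{Proof of Lemma~\ref{lem:macro}}

Suppose that such a path exists and that $\rho$ is an accepting run of $\A$
on~$w$. From some point on, $\rho$ stays in an accepting SCC $K_j$; we consider
only later positions of the path. The SCC $\tp(H)$ is constant by (T1), and it
differs from $K_j$ by~(T2). If $\rho$ entered $S$, it would stay there by (T3)
and see no more accepting transitions by~(T2). So $\rho$ is always in
$C\cap K_j$. The resets move $B$ cyclically through the SCCs and cannot skip
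$K_j$. Hence some reset sets $B$ to $C\cap K_j$. From then on, $\rho$ remains in
$B$ and there is no further reset, a contradiction.

Conversely, let $w\notin\lang(\A)$. The index of $\tp(H_k)$ never decreases, so
$\tp(H_k)$ is a fixed SCC $K$ for all $k\ge k_0$. Every state of $H_k\cap K$ is
then reached from $H_{k_0}\cap K$ by a path within~$K$. If $K$ were accepting and
inherently weak, K\"onig's lemma would give an accepting run. So $K$ is
non-accepting or deterministic. In the latter case, at most $n$ maximal paths
within $K$ start in $H_{k_0}\cap K$ and read the rest of $w$, and each sees
finitely many accepting transitions. In both cases, for large $k$, no accepting
$w_k$-transition starts in $H_k\cap K$.

Consider the runs on $w$ that eventually stay in a deterministic accepting SCC
other than~$K$. If two of them meet after both have reached their final SCCs,
they coincide from then on. So they form at most $n$ classes under eventual
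equality. Choose one run from each class, and let $S_k$ be the set of their
states at position~$k$. Choose $i>k_0$ so large that, from position $i$ on, the
conclusion of the previous paragraph holds, and the chosen runs stay in their
SCCs and see no accepting transition. Then (T1)--(T3) hold for the pairs
$(H_k,S_k)$ with $k\ge i$. Choose any $B_i$ that makes $(H_i,S_i,B_i)$ a
macrostate, and define the later $B_k$ by~(T4).

If there were only finitely many resets, K\"onig's lemma would give a run on $w$
that eventually stays in the sets $B_k$. This run stays in one accepting SCC
other than $K$ and avoids the sets~$S_k$. If the SCC is inherently weak, the run
is accepting. If it is deterministic, the run eventually equals a chosen run and
so meets the sets~$S_k$. Both cases are contradictory. \qed

\subsection{Proof of Lemma~\ref{lem:binary}}

Write $(\ell_1,\ell_2,\ell_3)=(\mathtt s,\mathtt a,\mathtt d)$. These letters fix
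the states $3,\dots,m$. The new BA has the alphabet $\{\mathtt r,\mathtt b\}$,
the states of $\E_m$, and nine further states $q^{(j)}$ for $q\in\{\iota,1,2\}$
and $j\in\{1,2,3\}$. Its initial state is $\iota$, and its transitions are as
follows.
\begin{itemize}
\item The letter $\mathtt b$ fixes $3,\dots,m$ and moves
  $q\to q^{(1)}\to q^{(2)}\to q^{(3)}$ for $q\in\{\iota,1,2\}$.
\item The letter $\mathtt r$ acts on the old states as before. From $q^{(j)}$, it
  leads to the states that $\E_m$ reaches from $q$ over $\ell_j\mathtt r$.
\item The $\mathtt r$-transition from $1^{(2)}$ is the only accepting transition.
\end{itemize}
The only nondeterministic state is $\iota^{(3)}$, which is unreachable from $D$.
So the BA is semi-deterministic.

Let $\varphi(\mathtt r)=\mathtt r$ and $\varphi(\ell_j)=\mathtt b^j\mathtt r^m$.
On the old states, $\varphi(\ell)$ acts exactly as the letter $\ell$ does in
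$\E_m$, including the visits to accepting transitions. So $\E_m$ accepts $w$ iff
the new BA accepts $\varphi(w)$. Given a complement of the new BA, keep its
states, initial states, and condition. For each path labelled $\varphi(\ell)$,
create an $\ell$-transition between its endpoints, coloured by the union of the
colours on the path. The resulting TELA accepts $w$ iff the given complement
accepts $\varphi(w)$, so it is a complement of~$\E_m$. \qed

\end{document}
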